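\documentclass{amsart}
\usepackage{amsmath, amsfonts, amsthm, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}[section]
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Multicolor Ramsey numbers of trees versus odd cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brennan proved that $R(T,C_m)=2n-1$ for odd $m$ and every tree $T$ on $n\ge 25m$ vertices, and Huang, Zhang and Chen recently found $R(T,C_m)$ for all trees and all odd $m$. We extend these results to any number of colors. Let $\sigma$ be the size of the smaller bipartition class of $T$. We prove that
$$R(T,C_{m_1},\dots,C_{m_k})=2^{k-1}\max\{2n-2,\ \max_i m_i+\sigma-2\}+1$$
whenever the odd integers $m_1,\dots,m_k$ exceed a constant depending only on $k$. The tree is arbitrary, and no relation between $n$ and the cycle lengths is assumed. When the lengths all equal $m$ we also treat short cycles, obtaining for each $k$ a formula that holds for all but finitely many pairs $(T,m)$.
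\end{abstract}

\maketitle

\section{Introduction}

For graphs $H_0,\dots,H_k$, the Ramsey number $R(H_0,\dots,H_k)$ is the least $N$ such that every coloring of the edges of $K_N$ with colors $0,\dots,k$ contains a copy of some $H_i$ in color $i$. Throughout, $T$ is a tree on $n\ge2$ vertices whose bipartition classes have sizes $\sigma\le n-\sigma$, and $C_m$ is the cycle of length $m$.

Chv\'atal's theorem on trees versus cliques \cite{chvatal} gives $R(T,C_3)=2n-1$. In 1982, Burr, Erd\H{o}s, Faudree, Rousseau and Schelp \cite{befrs} obtained the same value for every odd cycle $C_m$ when $n\ge756m^{10}$, and asked how far this hypothesis can be relaxed. Brennan gave the first linear bound.

\begin{theorem}[Brennan \cite{brennan}]\label{thm:brennan}
If $m\ge3$ is odd and $n\ge25m$, then $R(T,C_m)=2n-1$.
\end{theorem}

Fan and Lin \cite{fanlin} lowered $25m$ to $4m-8$, Huang, Zhang and Chen \cite{hzc1} lowered it to $2m-4$, and Lin and You \cite{linyou} reached the optimal value $\lceil(2m-1)/3\rceil$ for large $m$. The two-color problem has now been solved completely.

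\begin{theorem}[Huang, Zhang and Chen \cite{hzc2}]\label{thm:hzc}
If $m\ge3$ is odd, then $R(T,C_m)=\max\{2n-1,m+\sigma-1\}$.
\end{theorem}

Less is known with more colors. Jenssen and Skokan \cite{js} proved that the $k$-color Ramsey number of $C_m$ is $2^{k-1}(m-1)+1$ when $m$ is odd and large in terms of $k$, as conjectured by Bondy and Erd\H{o}s. Day and Johnson \cite{dj} showed that this fails when $m$ is fixed and $k$ is large. The Ramsey number of a long even cycle versus two long odd cycles was found asymptotically by Figaj and \L uczak \cite{fl} and exactly by Ferguson \cite{ferguson}. Allen, Brightwell and Skokan \cite{abs} treated one long cycle versus several fixed odd cycles. Forbidding a star in one color imposes a minimum degree on the union of the others, and in this form the problem was studied for two cycle colors by Benevides, \L uczak, Scott, Skokan and White \cite{blssw} and asymptotically for three by \L uczak and Rahimi \cite{lr}.

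Our main result gives the exact value for every tree and any number of long odd cycles.

\begin{theorem}\label{thm:main}
For every $k\ge1$ there is an $m_0(k)$ such that, for every tree $T$ and all odd $m_1,\dots,m_k\ge m_0(k)$ with maximum $m$,
$$R(T,C_{m_1},\dots,C_{m_k})=2^{k-1}\max\{2n-2,\ m+\sigma-2\}+1.$$
\end{theorem}

Taking $T=K_2$ and equal lengths recovers the theorem of Jenssen and Skokan, so by \cite{dj} the constant $m_0(k)$ must grow with $k$. Since $\sigma\le\lfloor n/2\rfloor$, with equality for paths, the threshold sought by Burr et al.\ turns out not to depend on the number of colors.

\begin{corollary}
Let $m_1,\dots,m_k\ge m_0(k)$ be odd with maximum $m$. Then $R(T,C_{m_1},\dots,C_{m_k})=2^k(n-1)+1$ holds for all trees on $n$ vertices if and only if $n\ge(2m-1)/3$.
\end{corollary}

For cycles of equal length we can drop the assumption that they are long. Let $r_k(m)$ be the largest $r$ for which $K_r$ has a $k$-coloring with no monochromatic odd cycle of length at most $m$. A complete graph is a union of $k$ bipartite graphs exactly when it has at most $2^k$ vertices, so $r_k(m)\ge2^k$, with equality for $m>2^k$.

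\begin{theorem}\label{thm:diag}
Fix $k\ge1$. For all but finitely many pairs $(T,m)$ with $m\ge3$ odd,
$$R(T,\underbrace{C_m,\dots,C_m}_{k})=\max\{r_k(m)(n-1),\ 2^{k-1}(m+\sigma-2)\}+1.$$
\end{theorem}

For $k=1$ this is Theorem \ref{thm:hzc} apart from finitely many cases. Our proofs use neither Theorem \ref{thm:hzc} nor the theorem of Jenssen and Skokan.

Section 2 contains our lemmas, and Sections 3 and 4 prove Theorems \ref{thm:main} and \ref{thm:diag}. We call the color of the tree \emph{blue} and number the other colors $1,\dots,k$. The lower bound in Theorem \ref{thm:main} comes from doubling Burr's colorings \cite{burr}. Say $m=m_1$. If $2n-2\ge m+\sigma-2$, join two blue cliques of order $n-1$ in color 1. Otherwise $m>n$, and we join two cliques of color 1, of orders $m-1$ and $\sigma-1$, in blue. There is no blue $T$ and no $C_m$ of color 1. For $i=2,\dots,k$ in turn, take two copies of the current coloring and join them in color $i$. Each new color is bipartite, which proves the bound.

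\section{Preliminaries and Lemmas}

We write $e(G)$ for the number of edges of $G$ and $G[X]$ for the subgraph induced by $X$. A \emph{fractional orientation} assigns to each edge $xy$ nonnegative numbers with $\theta(x,y)+\theta(y,x)=1$. The out-degree of $x$ is $\sum_y\theta(x,y)$.

Call a class of $T$ of size $\sigma$ \emph{small} and the other class \emph{large}. Let $\Lambda$ be the set of leaves in the large class, and let $T'=T-\Lambda$. If $T$ is rooted in the small class, every vertex of the large class outside $\Lambda$ has a child. Hence $e(T')\le2\sigma-2$. Note also that missing leaves can be added greedily to a partial copy of $T$ as long as their neighbors have been mapped to vertices of degree at least $n-1$.

Our first lemma is a variant of the Erd\H{o}s--S\'os theorem. Its proof adapts the counting of orderings by which that theorem was recently proved, an argument due to GPT-6 Astra and presented in \cite{rs,wood}.

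\begin{lemma}\label{lem:orient}
A graph $G$ with no copy of $T$ has a fractional orientation in which every out-degree is at most $(n-1)/2$, and every vertex of degree at least $n-1$ has out-degree at most $\sigma-1$.
\end{lemma}

\begin{proof}
Let $L$ be the set of vertices of degree at least $n-1$ in $G$. By the max-flow min-cut theorem, we can make the out-degrees at most $e(T')/2$ on $L$ and at most $(e(T')+|\Lambda|)/2$ elsewhere, provided that every $X\subseteq V(G)$ satisfies
\begin{equation}\label{eq:es}
2e(G[X])\le e(T')|X|+|\Lambda|\,|X\setminus L|.
\end{equation}
Fix $X$ with $|X|=p\ge1$. Give each edge of $T'$ cost $p$ and each other edge of $T$ cost $|X\setminus L|$.

Let $F$ be a subtree of $T$ with a root $\rho\notin\Lambda$. A sequence of distinct vertices \emph{hosts} $F$ if, after possibly omitting some leaves in $\Lambda$, we can embed $F$ on these vertices so that $\rho$ goes to the first vertex and the neighbor of each omitted leaf goes into $L$. A \emph{state} is an ordering $x_1,\dots,x_p$ of $X$ with a marked neighbor $x_j$ of $x_1$. It is \emph{$F$-bad} if $x_1,\dots,x_{j-1}$ does not host $F$. All $2e(G[X])(p-1)!$ states are $T$-bad. So \eqref{eq:es} follows if the number of $F$-bad states is always at most $(p-1)!$ times the total cost of $F$. We prove this by induction on $e(F)$.

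If $F$ is a vertex, no state is bad. If $F$ is an edge from $\rho$ to $\Lambda$, then in a bad state $x_1\notin L$ and $x_j$ is the first neighbor of $x_1$, which gives the bound.

Suppose that $\rho$ has a single neighbor $\rho'$ in $F$ and $\rho'\notin\Lambda$. Root $F'=F-\rho$ at $\rho'$. Discard the last $F$-bad state of each ordering, at most $p!$ states in all. In any other $F$-bad state, even $x_1,\dots,x_j$ does not host $F$. Exchanging $x_1$ and $x_j$, with position $j$ still marked, therefore gives an $F'$-bad state, and this map is injective.

Finally, suppose that $F$ is the union of smaller subtrees $F_1,F_2$ sharing only the root. Write a state that is $F$-bad but not $F_1$-bad as $x_1\,\alpha\,\beta\,x_j\,\gamma$, where $\alpha$ is the shortest, possibly empty, string such that $x_1\alpha$ hosts $F_1$. Then $x_1\,\beta\,x_j\,\alpha\,\gamma$, with the same vertex marked, is $F_2$-bad. This map is injective, because $\alpha$ is recovered as the shortest string after the mark for which $x_1\alpha$ hosts $F_1$. This completes the induction.
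\end{proof}

The next lemma produces cycles of an exact length. It combines the closure argument of Bondy and Chv\'atal \cite{bc} with Bondy's pairing of chords \cite{bondy}.

\begin{lemma}\label{lem:cycles}
Let $G$ be a graph on $p\ge\max\{2n-1,100\}$ vertices whose edges are red or blue, with no blue $T$. Let $K$ be the set of vertices that are adjacent to all other vertices and have red degree greater than $p/2$. If at most $\sigma+p/100$ vertices lie outside $K$, then $G$ has red cycles of all lengths from $3$ to $p-\sigma+1$.
\end{lemma}

\begin{proof}
Take a maximal family of disjoint red paths $xzy$ with $x,y\in K$ and $z\notin K$. Suppose that it misses $\sigma$ vertices outside $K$. Then it has at most $p/100$ paths, and each of these $\sigma$ vertices has at most one unused red neighbor in $K$. They therefore have at least $0.97p-2\sigma\ge n-\sigma$ common blue neighbors, giving a blue $T$. So fewer than $\sigma$ vertices outside $K$ are missed, and making $K$ a red clique would create a red cycle of length at least $p-\sigma+1$.

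Adding a red edge $xy$ inside $K$ does not change the red circumference. Indeed, given a red $x$--$y$ path on $q$ vertices, either its ends have a common red neighbor off the path, or their red degrees on it sum to at least $q$ and two crossing chords give a cycle on its vertex set. Hence a longest red cycle $x_1\dots x_q$ in $G$ has $q\ge p-\sigma+1$.

More than half of this cycle lies in $K$, so we may assume that $x_1,x_q\in K$. These two vertices have no common red neighbor off the cycle, so they send at least $q-1$ red edges to $\{x_2,\dots,x_{q-1}\}$. Given $3\le\ell\le q$, pair $x_qx_j$ with $x_1x_{j+q-\ell+1}$ for $2\le j\le\ell-2$, and with $x_1x_{j-\ell+3}$ for $\ell-1\le j\le q-1$. These $q-2$ pairs partition the possible edges, so some pair is red. It forms a red $C_\ell$ with edges of the cycle.
\end{proof}

A pair $(X,Y)$ of disjoint vertex sets is \emph{$\eta$-regular} if its edge density changes by at most $\eta$ on passing to subsets of sizes at least $\eta|X|$ and $\eta|Y|$. We use the following standard fact.

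\begin{lemma}[see \cite{bs,luczak}]\label{lem:pair}
For all $d,\gamma>0$ there are $\eta>0$ and $q_0$ such that the following holds. Let $(X,Y)$ be $\eta$-regular with density at least $d$ and $|X|=|Y|=q\ge q_0$. If $x\in X$ and $y\in Y$ each have at least $dq/2$ neighbors in the pair, then the pair contains $x$--$y$ paths of all odd lengths between $3$ and $2(1-\gamma)q$.
\end{lemma}

Our last lemma describes graphs without a given long odd cycle, using \L uczak's method of connected matchings \cite{luczak}. It will be important that (a) has no exceptional edges.

\begin{lemma}\label{lem:structure}
Let $\epsilon>0$, let $m$ be odd and large in terms of $\epsilon$, and let $G$ be a graph on $N\ge m$ vertices with no $C_m$. Then there are a set $D\subseteq V(G)$, a partition of $V(G)\setminus D$ into \emph{groups}, and maps $f:V(G)\to\{0,1\}$ and $c:V(G)\setminus D\to\{0,\frac12,1\}$ such that
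\begin{enumerate}
\item[(a)] $f(x)\ne f(y)$ for every edge $xy$ with at least one end in $D$;
\item[(b)] the sum of $c$ over each group is at most $m/2+\epsilon N$;
\item[(c)] all but at most $\epsilon N^2$ edges $xy$ either lie inside $D$, or lie inside a group and satisfy $c(x)+c(y)\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\eta\ll d\ll\epsilon$. Below, ``bounded'' means bounded in terms of $\epsilon$. Szemer\'edi's regularity lemma \cite{szemeredi} partitions all but at most $\eta N$ vertices into a bounded number $t\ge1/\eta$ of clusters $V_1,\dots,V_t$ of the same even size $q$, with all but at most $\eta t^2$ pairs $\eta$-regular. In the reduced graph, join $a$ and $b$ if $(V_a,V_b)$ is $\eta$-regular with density at least $d$.

Split each $V_a$ into halves $V_a',V_a''$. For a component $\Gamma$ of the reduced graph, form the bipartite graph in which $V_a'$ is adjacent to $V_b''$ whenever $ab\in E(\Gamma)$. By K\H{o}nig's theorem it has a matching and a vertex cover of the same size $\tau$. If $\tau q\le m+2\epsilon N$, make the union of the clusters of $\Gamma$ a group, and on $V_a$ let $2c$ be the number of halves of $V_a$ in the cover. This group satisfies (b), and $c(x)+c(y)\ge1$ across every edge of $\Gamma$. Otherwise call $\Gamma$ \emph{large}.

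For each $a$ in a large component fix a neighbor $a^*$. Let $D_0$ consist of the vertices in such clusters $V_a$ that have at least $dq/2$ neighbors in $V_{a^*}$. This omits at most $\eta q$ vertices from each of these clusters. There is a bounded even $\ell_0$ with the following property.
\begin{enumerate}
\item[$(*)$] Distinct vertices $x,y\in D_0\cap V_a$ are joined by paths of all even lengths between $\ell_0$ and $m$ that avoid any given bounded set of other vertices.
\end{enumerate}
To see this, take a closed walk $a,a^*,\dots,a^*,a$ of bounded even length in which each edge of the matching is assigned its own two consecutive positions, other than the first two and last two. Give each interior position a target set of at least $dq/2$ vertices in its cluster. For the first and last, use the neighborhoods of $x$ and $y$. For an assigned position, use the vertices of the relevant half with at least $dq/4$ neighbors in the matched half. Elsewhere use the whole cluster. Working backwards, remove from each target the at most $\eta q$ vertices with fewer than $d^2q/8$ neighbors in what remains of the next target. An $x$--$y$ path through the targets can now be chosen greedily. By Lemma \ref{lem:pair}, applied to the matched halves with boundedly many vertices deleted, each assigned edge of this path can be replaced by a path of any odd length up to $(1-\epsilon)q$. Since $(1-\epsilon)\tau q>m+\epsilon N$, this proves $(*)$.

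Start with $D=D_0$. While the graph $G_D$ of edges with an end in $D$ is not bipartite, take a shortest odd cycle $O$ in it and remove $V(O)$ from $D$. More than half of $O$ lies in $D$ before the removal, so $O$ has an edge $xy$ inside $D$. Also, every vertex has at most three $G_D$-neighbors on $O$, so $|O|dq/4\le3N$ and $|O|$ is bounded. If there were more than $t^2$ steps, some such edge $xy\in E(O)$ and a later one $x'y'$ would lie in the same ordered pair of clusters, with $x',y'\notin V(O)$. By $(*)$ we could add to $O-xy$ and $x'y'$ an $x$--$x'$ path of length $\ell_0$ and a $y$--$y'$ path of length $m-|O|-\ell_0$, forming a $C_m$.

So the process stops after removing boundedly many vertices. Let $f$ be a proper 2-coloring of the final $G_D$. Make each vertex that is not yet in $D$ or in a group a group by itself, with $c=0$. The exceptions in (c) number $O((d+\eta)N^2)$.
\end{proof}

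\section{Proof of Theorem \ref{thm:main}}

Fix $k$ and suppose that no $m_0(k)$ exists. Put
$$h=\tfrac12\max\{2n-2,\ m+\sigma-2\}\qquad\text{and}\qquad N=2^kh+1.$$
Then there is a sequence of trees, odd lengths with $\min_i m_i\to\infty$, and colorings of $K_N$ with no blue $T$ and no $C_{m_i}$ of color $i$. Asymptotic notation refers to this sequence, and we pass to subsequences freely. In particular we assume that $\sigma/h\to s\in[0,\frac12]$, and we put $\mu=1-s/2$. Thus $n\le h+1$ and $m/2\le\mu h+o(N)$.

The plan is as follows. As in \cite{js,lss}, we attach to each vertex a subcube of $\{0,1\}^k$. Lemma \ref{lem:orient} and a second moment count then show that the cube splits into points, segments and squares, which are our names for subcubes of dimensions 0, 1 and 2, so that each piece $Q$ carries $|Q|h+o(N)$ vertices. Part (a) of Lemma \ref{lem:structure} lets us assign every vertex to a piece. Finally we show that no piece can receive more than $|Q|h$ vertices.

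Apply Lemma \ref{lem:structure} to each color $i$, with $\epsilon\to0$ slowly, to obtain $D_i$, $f_i$, $c_i$ and the $i$-groups. Repeatedly merge two $i$-groups whose $c_i$-sums are both at most $h/4$. This leaves $O(1)$ groups, each with $c_i$-sum at most $\mu h+o(N)$. For a vertex $x$ let
$$Q(x)=\{\xi\in\{0,1\}^k:\ \xi_i=f_i(x)\text{ whenever }x\in D_i\}.$$
Coordinate $i$ is \emph{free} for $x$ if $x\notin D_i$. The \emph{type} of $x$ records $Q(x)$ and, for each free $i$, the $i$-group of $x$ and its \emph{value} $c_i(x)$. There are $O(1)$ types, so we may assume that each type $u$ has $(w(u)+o(1))h$ vertices for a constant $w(u)$, its \emph{weight}. From now on we consider only types of positive weight, and $w(X)$ is the total weight of a set $X$ of types. All types together have weight $2^k$, and
\begin{equation}\label{eq:group}
\sum_{u\in g}c_i(u)w(u)\le\mu\qquad\text{for every $i$-group $g$.}
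\end{equation}

Two types $u,v$, possibly equal, \emph{meet} if $Q(u)\cap Q(v)\ne\emptyset$. They are \emph{$i$-linked} if they meet, lie in the same $i$-group and satisfy $c_i(u)+c_i(v)\ge1$. We say that $u$ is \emph{blue to} $v$ if they meet and are not $i$-linked for any $i$. In that case, parts (a) and (c) of Lemma \ref{lem:structure} show that all but $o(N^2)$ edges between their vertices are blue. A set $X$ of types is blue to a set $Y$ if every $u\in X$ is blue to every $v\in Y$. The first claim will be used constantly.

\begin{claim}\label{cl:blue}
If $X$ is blue to $Y$, then $w(X)\le s$ or $w(Y)\le1-s$ or $w(X\cup Y)\le1$. In particular, $w(Y)>1$ implies $w(X)\le s$, and if $X$ and $Y$ are disjoint then one of the first two alternatives holds.
\end{claim}

\begin{proof}
Otherwise the vertex sets of $X$ and $Y$ contain disjoint subsets of sizes $\sigma+\Omega(N)$ and $n-\sigma+\Omega(N)$. After deleting $o(N)$ vertices, each vertex of either subset has only $o(N)$ non-blue edges to the other. A blue $T$ can then be embedded greedily.
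\end{proof}

Call a type \emph{heavy} if it is blue to a set of weight greater than 1. When $s=0$, Claim \ref{cl:blue} shows that no type is heavy.

We now orient the pairs of types. If $u$ is blue to $v$, let $\theta(u,v)$ be the limit of the average, over blue edges from $u$ to $v$, of the orientation given by Lemma \ref{lem:orient}. If $u,v$ are linked, assign the pair to the least $i$ for which they are $i$-linked, and let $\theta(u,v)$ be $1$, $\frac12$ or $0$ according as $c_i(u)$ is less than, equal to or greater than $c_i(v)$. Note that then $\theta(u,v)\le c_i(v)$. If $u,v$ do not meet, let $\theta(u,v)=0$. Thus $\theta(u,v)+\theta(v,u)=1$ whenever $u$ and $v$ meet.

Write $d^+(u,X)=\sum_{v\in X}\theta(u,v)w(v)$, omitting $X$ when it is the set of all types. Lemma \ref{lem:orient} and \eqref{eq:group} give the following bounds.
\begin{enumerate}
\item[(O1)] Blue pairs contribute at most $\frac12$ to $d^+(u)$, and at most $s$ if $u$ is heavy.
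\item[(O2)] Pairs assigned to a free coordinate $i$ contribute at most $\mu$, and at most $\mu/2$ if $c_i(u)=1$.
\end{enumerate}

For $P\subseteq\{0,1\}^k$ define
\begin{gather*}
B(P)=\{u:Q(u)=P\},\qquad A(P)=\{u:Q(u)\subseteq P\},\\
W(P)=\{u:Q(u)\cap P\ne\emptyset\}.
\end{gather*}
We write $B,A,W$ when the set is clear. Let
$$\phi(u)=d^+(u)+d^+(u,A(Q(u))),$$
and for a subcube $Q$ with $B\ne\emptyset$ let $\Phi(Q)$ be the $w$-weighted average of $\phi$ over $B$. Note that the corresponding average of $d^+(u,B)$ is $w(B)/2$. Our aim is to show that $\Phi(Q)\le|Q|$ when $w(W)>|Q|$.

We begin with segments. For a segment $Q$, groups and values refer to its free coordinate, and we put $Z=A\setminus B$, $a=w(A)$, $b=w(B)$ and $z=w(Z)$. Let $M\supseteq B$ be the set of types in $W$ for which this coordinate is free. Their cubes contain $Q$. Hence $Z$ is blue to $M$, and a type in $B$ is blue to every type in $W$ to which it is not linked in this coordinate.

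\begin{claim}\label{cl:onegroup}
Let $Q$ be a segment with $w(W)+s>2$, $a>1$ and $z\le s$. Then some group contains all of $W$ except for weight at most $s$.
\end{claim}

\begin{proof}
Restrict all groups to $W$. Since $b>1-s\ge s$, there is a minimal union $\Gamma$ of groups with $w(B\cap\Gamma)>s$. As $B\cap\Gamma$ is blue to $W\setminus\Gamma$, we have $w(W\setminus\Gamma)\le1-s$, so $w(\Gamma)>1$. If $\Gamma$ contained two groups, removing the lightest would leave a set $\Gamma'$ with $w(\Gamma')>\frac12\ge s$ and $w(A\setminus\Gamma')\ge a-s>1-s$. These two sets are blue to each other, which is impossible. So $\Gamma$ is one group. It is blue to $A\setminus\Gamma$, so $w(A\setminus\Gamma)\le s$. Then $w(B\cap\Gamma)>1-s$, and therefore $w(W\setminus\Gamma)\le s$.
\end{proof}

In the situation of Claim \ref{cl:onegroup}, let $\Gamma$ be the part of this group in $W$. Split it into the sets $S,H,I$ of types of value $1,\frac12,0$, and put $y=w(S)\le\mu$. Then
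\begin{equation}\label{eq:XY}
w(H)\le2-s-2y,\quad\text{and}\quad X=A\setminus(S\cup H)\ \text{ is blue to }\ Y=H\cup I.
\end{equation}

\begin{claim}\label{cl:segment}
Let $Q$ be a segment with $B\ne\emptyset$ and $w(W)>2$. Then $\Phi(Q)\le2$, and the inequality is strict if $z=0<s$. Moreover, if $z\le s$ then $a\le\frac32$.
\end{claim}

\begin{proof}
Suppose first that $z>s$, so that $w(M)\le1-s$. For $u\in B$ we have
$$\phi(u)=2d^+(u,B)+d^+(u,M\setminus B)+d^+(u,W\setminus M)+d^+(u,Z).$$
The last two terms involve only blue pairs, so $\Phi(Q)\le w(M)+1\le2$.

Now let $z\le s$. By (O1) and (O2),
\begin{equation}\label{eq:crude}
\Phi(Q)\le\frac12+\mu+\frac b2+z=2+\frac{(a-1)-(s-z)}2.
\end{equation}
This proves the claim if $a\le1$. So let $a>1$, use the notation of \eqref{eq:XY}, and put $r=w(A\setminus S)$. We show that
\begin{equation}\label{eq:r}
r\le1\qquad\text{and}\qquad r+y\le\tfrac32.
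\end{equation}
The set $B\cap H$ is blue to $W\setminus(S\cup H)$, whose weight exceeds $s$, so $w(B\cap H)\le1-s$. The set $B\cap I$ is blue to $W\setminus S$, whose weight exceeds 1, so $w(B\cap I)\le s$. Since $w(Y)>2-s-y\ge1-s$, either $w(X)\le s$ or $w(X\cup Y)\le1$. In the first case,
$$r\le s+w(B\cap H)\le\min\{1,2-2y\}\le\tfrac32-y.$$
In the second case $r\le1$, because $A\setminus S\subseteq X\cup Y$. Also $w(A\setminus\Gamma)\le1-w(Y)<y+s-1$, and so
$$r\le w(H)+w(B\cap I)+w(A\setminus\Gamma)\le1+s-y\le\tfrac32-y.$$
This proves \eqref{eq:r}. With $t=w(B\cap S)\le y$, it gives $a=r+t\le\frac32$.

For $u\in B\cap S$, linked pairs contribute at most $y/2$ to $d^+(u)$, in place of the $\mu$ used in \eqref{eq:crude}. Writing $\delta=1-r+s-z\ge0$, we obtain
$$2(\Phi(Q)-2)\le(a-1)-(s-z)-\frac tb(2-s-y)=\frac tb(b-2+s+y)-\delta.$$
By \eqref{eq:r} we have $\delta-(b-2+s+y)=3-2r-t-y\ge0$. Hence $2(\Phi(Q)-2)\le(t/b-1)\delta\le0$. If $z=0<s$, then $\delta>0$ and $t\le1<b$, so the inequality is strict.
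\end{proof}

\begin{claim}\label{cl:square}
Let $Q$ be a square with $w(W)+s>4$, and let $u\in B$. Then $\phi(u)\le4$, and equality requires $d^+(u)=d^+(u,A)=2$. If $s>0$, equality also requires that neither value of $u$ is $1$ and that each free coordinate contributes exactly $\mu$ to $d^+(u,A)$.
\end{claim}

\begin{proof}
Say the free coordinates are 1 and 2. If $u$ has a value 1, then $d^+(u)\le\frac12+\frac32\mu=2-\frac34s$. If $u$ is heavy, then $d^+(u)\le s+2\mu=2$. The claim follows in both cases. We assume that neither occurs and prove that $\phi(u)<4$.

Let $S_i$ and $H_i$ be the sets of types in $W$ that lie in the $i$-group of $u$ and have value 1 and $\frac12$ respectively. Put $K_i=S_i\cup H_i$, so that $w(K_i)\le2\mu-w(S_i)$. Since $u$ is not heavy, the types linked to it have weight greater than $3-s\ge3\mu$. If $c_i(u)=0$, then $u$ is $i$-linked only to $S_i$, and this weight would be at most $3\mu$. So $c_1(u)=c_2(u)=\frac12$ and $w(K_1\cup K_2)>3-s$. It follows that
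$$w(S_1)+w(S_2)+w(K_1\cap K_2)<1-s\qquad\text{and}\qquad w(K_2\setminus K_1)>1.$$

Let $X_1=(A\cap H_1)\setminus K_2$, and define $X_2$ symmetrically. Every type of $X_1$ meets every type of $K_2$, since their cubes contain segments of $Q$ in different directions. The types of $X_1$ outside the 2-group of $u$ are therefore blue to $K_2\setminus K_1$, so they have total weight at most $s$. The types of $X_1$ inside that group have cube $Q$ and $c_2=0$. They are blue to $W\setminus(K_1\cup S_2)$, which has weight greater than $4-s-3\mu\ge1$, so they too have total weight at most $s$. Thus $w(X_1)\le2s$, and likewise $w(X_2)\le2s$. Consequently
$$d^+(u,A)\le\frac12+w(S_1)+w(S_2)+w(K_1\cap K_2)+\frac{w(X_1)+w(X_2)}2<\frac32+s.$$
Adding $d^+(u)\le\frac12+2\mu=\frac52-s$ gives $\phi(u)<4$.
\end{proof}

A \emph{tile} is a minimal nonempty set $P\subseteq\{0,1\}^k$ with $w(A(P))\ge|P|$. Applying minimality to $Q$ and to $P\setminus Q$ gives
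\begin{equation}\label{eq:tile}
w(A(Q))<|Q|<w(W(Q))\qquad\text{whenever }\emptyset\ne Q\subsetneq P.
\end{equation}
In particular, if the point $Q$ is a proper subset of a tile, then $w(B(Q))\le s$, because $B(Q)$ is blue to $W(Q)$.

The next claim treats the square tiles to which Claim \ref{cl:square} does not apply. For a square with free coordinates 1 and 2, say that two types of $W$ are in the same \emph{row} if they lie in the same 1-group or if coordinate 1 is free for neither. Define \emph{columns} in the same way using coordinate 2. If $u\in A$ and $v\in W$ lie in different rows and different columns, then $u$ is blue to $v$.

\begin{claim}\label{cl:grid}
Suppose that $s=0$ and that the square $Q$ is a tile with $w(A)=4$. Then $W=A$, there are two rows and two columns, and each row meets each column in weight $1$.
\end{claim}

\begin{proof}
Recall that no type is heavy, and note that no type in $A$ has a point as its cube. For now, restrict rows, columns and groups to $A$. We first show that every row and column has weight less than 3.

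Suppose that some group has weight at least 3. Split it into $S,H,I$ by values as before. Among all such groups, in either coordinate, choose one with $y=w(S)$ largest, say a 1-group. By \eqref{eq:group}, $w(I)\ge1+y$. A type in $I$ is 1-linked to weight at most 1, so by \eqref{eq:tile} it would be heavy if its cube were a segment. Thus each $u\in I$ has cube $Q$, and is 2-linked to weight at least $3-y$ in $A\setminus S$. This is more than half of $w(A\setminus S)$, so $I$ lies in one 2-group $g$.

If $c_2=1$ throughout $I$, then $w(I)\le1$ and $y=0$, so $g$ contradicts the choice of $y$. Hence some $u\in I$ has $c_2(u)\le\frac12$, and the types of positive value in $g$ have weight at least $3-y\ge2$. By \eqref{eq:group}, we have $y=1$, and these types have total weight 2 and all have value $\frac12$. Every type in $I$ is 2-linked to one of them, so is itself one of them. As $w(I)\ge2$, they are exactly the types of $I$. Now $A\setminus(S\cup I)$ has weight 1 and is blue to $I$, so its types are heavy, a contradiction.

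Suppose next that the row for which coordinate 1 is not free has weight at least 3. This row is $A(Q')\cup A(Q'')$ for two opposite segments of $Q$. By \eqref{eq:tile} both sets have weight less than 2, and hence greater than 1. By Claim \ref{cl:onegroup}, each of $W(Q')$ and $W(Q'')$ lies in a single 2-group. Some type of $A$ is outside this row, and it belongs to both. So $A$ lies in one 2-group, which we have excluded. Columns are symmetric.

Now let $R$ be a row and $R'=A\setminus R$. The column of any type in $R$ contains all of $R'$ except for weight at most 1, and the same holds with $R$ and $R'$ exchanged. Since columns have weight less than 3, neither $R$ nor $R'$ lies in one column. Hence $2(w(R')-1)\le w(R')$ and $2(w(R)-1)\le w(R)$, so $w(R)=2$. Thus there are two rows and, by symmetry, two columns. Their four intersections are nonempty, and each is blue to the opposite one. So each has weight at most 1, and therefore exactly 1.

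Finally, a type in $W\setminus A$ would be blue to one of the four intersections, whose types would then be heavy.
\end{proof}

\begin{claim}\label{cl:tiles}
Every tile $P$ is a point, a segment, or a square as in Claim \ref{cl:grid}. It satisfies $W(P)=A(P)$ and $w(A(P))=|P|$. If $P$ is a segment and $s>0$, then $A(P)$ has a subset of weight $s$ that is blue to the rest of $A(P)$.
\end{claim}

\begin{proof}
If $P$ is a point, then $A$ is blue to $W$ and $w(A)\ge1>s$, so $w(W)\le1$.

If $P$ is a segment, then $z\le2s$, so $b\ge2-2s>1-s$. Since $Z$ is blue to $B$, in fact $z\le s$. As $a\ge2$, Claim \ref{cl:segment} forces $w(W)=a=2$. Suppose that $s>0$. Then Claim \ref{cl:onegroup} applies, and in \eqref{eq:XY} we have $y<1$, $w(Y)\ge2-s-y>1-s$ and $w(X\cup Y)=2-y>1$. So $w(X)\le s$. But \eqref{eq:XY} also gives $w(X)\ge s+y$. Thus $S=\emptyset$, and $X$ has weight $s$ and is blue to $H=A\setminus X$.

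Suppose now that $P$ is of none of the three kinds. By \eqref{eq:tile} and this assumption, every square $Q\subseteq P$ has $w(W(Q))+s>4$. Consider a subcube $Q\subseteq P$ of dimension $j$ with $B(Q)\ne\emptyset$. If $j=0$, then $\Phi(Q)\le\frac12+\frac s2<1$. If $j\ge3$, then $\Phi(Q)\le2(\frac12+j\mu)<2^j$. If $j\in\{1,2\}$, then $\Phi(Q)\le2^j$ by Claims \ref{cl:segment} and \ref{cl:square}.

Spread the weight of each $u\in A(P)$ evenly over $Q(u)$, and let $\lambda(\xi)$ be the total weight received by $\xi$. By the Cauchy--Schwarz inequality,
\begin{align}
w(A(P))\le\frac{w(A(P))^2}{|P|}&\le\sum_{\xi\in P}\lambda(\xi)^2\notag\\
&=\sum_{u\in A(P)}\frac{w(u)}{|Q(u)|}\sum_{v\in A(P)}\theta(u,v)w(v)\frac{2|Q(u)\cap Q(v)|}{|Q(v)|}\notag\\
&\le\sum_{u\in A(P)}\frac{w(u)\phi(u)}{|Q(u)|}\le w(A(P)).\label{eq:count}
\end{align}
Here we used that $2|Q(u)\cap Q(v)|/|Q(v)|$ equals 2 if $Q(v)\subseteq Q(u)$ and is at most 1 otherwise. Equality holds throughout. So every $u\in A(P)$ satisfies $\Phi(Q(u))=|Q(u)|$, and $Q(u)$ is a segment or a square. If it is a square, then $\phi(u)=4$. Moreover, $\theta(u,v)>0$ implies that $v\in A(P)$ and that at least half of $Q(v)$ lies in $Q(u)$.

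Let $s>0$. No cube of a type in $A(P)$ is a point, so the strict inequality in Claim \ref{cl:segment} excludes segments. By Claim \ref{cl:square}, no type in $A(P)$ has a value 1, and for each $u\in A(P)$ both free coordinates contribute $\mu$ to $d^+(u,A(P))$. Hence both values of $u$ are $\frac12$, and $u$ is linked to itself in both coordinates. This pair is assigned to only one of them, so the other contributes at most $\mu-w(u)/2$, a contradiction.

Let $s=0$, and suppose that $Q(u)$ is a square for some $u\in A(P)$. Let $v\in A(P)$ meet $u$. If $\theta(u,v)>0$, then $Q(v)\subseteq Q(u)$ by Claim \ref{cl:square}. Otherwise $\theta(v,u)>0$. Then either $Q(v)$ is a square and equals $Q(u)$ by the same claim, or it is a segment containing half of $Q(u)$. In every case $Q(v)\subseteq Q(u)$. Thus $A(P)=A(Q(u))\cup A(P\setminus Q(u))$, and minimality gives $P=Q(u)$. Since $w(A(P))=|P|$ by \eqref{eq:count}, this is a square as in Claim \ref{cl:grid}, contrary to assumption.

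So all cubes of types in $A(P)$ are segments, and types in $A(P)$ with distinct intersecting cubes are blue to each other. For each segment $Q$ that occurs, we get $2=\Phi(Q)\le w(B(Q))+\frac12$. By Claim \ref{cl:blue}, no two of these segments intersect. By \eqref{eq:tile} each carries weight less than 2, so $w(A(P))<|P|$, a contradiction.
\end{proof}

The whole cube satisfies $w(A(P))=|P|$, and by Claim \ref{cl:tiles} this equation is preserved when a tile is removed from $P$. Hence $\{0,1\}^k$ can be partitioned into tiles.

We now return from types to vertices. Assign every vertex $x$ to the tile that contains the point $(f_1(x),\dots,f_k(x))\in Q(x)$. As $N>2^kh$, some tile $Q$ receives a set $U$ with
$$|U|>|Q|h.$$
Let $U^*\subseteq U$ be the set of vertices whose types lie in $A(Q)$. Since $W(Q)=A(Q)$, we have $|U\setminus U^*|=o(N)$. Part (a) of Lemma \ref{lem:structure} gives the following exact statement.
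\begin{enumerate}
\item[(E)] Every edge inside $U$ with an end in $U^*$ is blue or has a color that is a free coordinate of $Q$.
\end{enumerate}
If $Q$ is a point, then $|U|\ge n$ and $|U^*|\ge\sigma$, so (E) gives a blue $T$. The remaining claims exclude segments and squares.

\begin{claim}\label{cl:two}
Let $U'$ be a set of more than $2h$ vertices and let $i$ be a color. Suppose that all but $o(N)$ vertices of $U'$ are incident, inside $U'$, only with blue edges and edges of color $i$. Then at least $\sigma+\Omega(N)$ vertices of $U'$ have at least $h-\frac12$ blue neighbors in $U'$. Moreover, $s>0$.
\end{claim}

\begin{proof}
Let $p=|U'|$. As $2h$ is an integer, $p\ge2h+1=\max\{2n-1,m+\sigma-1\}$. A vertex that is incident only with these two colors and has fewer than $h-\frac12$ blue neighbors in $U'$ has more than $p/2$ neighbors there in color $i$. If the first assertion failed, Lemma \ref{lem:cycles} would therefore give a $C_{m_i}$ of color $i$.

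So there is a set $L$ of $\Omega(N)$ vertices of blue degree at least $h-\frac12$, and hence at least $n-1$. We may take $|L|\le h/2$. The $\Omega(N^2)$ blue edges leaving $L$ then contain a bipartite graph of minimum degree $\Omega(N)$. If $s=0$, then $T'$ has $o(N)$ vertices and embeds in this graph with its small class in $L$. Adding the leaves in $\Lambda$ gives a blue $T$.
\end{proof}

\begin{claim}
The tile $Q$ is not a segment.
\end{claim}

\begin{proof}
Otherwise Claim \ref{cl:two} applies to $U$, so $s>0$. By Claim \ref{cl:tiles}, all but $o(N)$ vertices of $U$ can be split into sets $X$ and $Y$, with $|X|=\sigma+o(N)$ and $|Y|\ge\frac32h-o(N)$, such that each vertex of either set has only $o(N)$ non-blue edges to the other. If $Y$ spanned $o(N^2)$ blue edges, almost all its vertices would have at most $h/2+o(N)$ blue neighbors in $U$, contradicting Claim \ref{cl:two}. So $Y$ spans $\Omega(N^2)$ blue edges. By averaging, so does some subset of size at most $h/4$. This subset contains a set $J$ inducing blue minimum degree at least $\gamma N$, for a constant $\gamma>0$.

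The average degree in the small class of $T$ is less than $n/\sigma=O(1)$. We can therefore choose a set $F$ of $\Omega(N)$ vertices in that class such that $F$ and its neighbors number at most $\gamma N/2$. Embed $T$ greedily from a root, sending $F$ and its neighbors into $J$, the rest of the small class into $X$, and the rest of the large class into $Y\setminus J$. Every edge goes inside $J$ or between $X$ and $Y$. We use at most $\gamma N/2$ vertices of $J$ and leave $\Omega(N)$ vertices unused in both $X$ and $Y\setminus J$. So the embedding succeeds, a contradiction.
\end{proof}

Thus $s=0$ and $Q$ is a square as in Claim \ref{cl:grid}, say with free coordinates 1 and 2. For $a,b\in\{1,2\}$, let $V_{ab}\subseteq U^*$ be the set of $h+o(N)$ vertices whose types lie in row $a$ and column $b$. Almost all edges between $V_{11}$ and $V_{22}$, and between $V_{12}$ and $V_{21}$, are blue. The second paragraph of the proof of Claim \ref{cl:two} shows that only $o(N)$ vertices have blue degree at least $h-\frac12$, so only $o(N^2)$ other edges in $U$ are blue.

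By (E) and part (c) of Lemma \ref{lem:structure}, almost all edges between $V_{a1}$ and $V_{a2}$ therefore have color 1, and almost all edges between $V_{1b}$ and $V_{2b}$ have color 2. Remove $o(N)$ vertices from the sets $V_{ab}$, keeping them in $U$, so that in each of these four pairs every vertex has only $o(N)$ edges of other colors. Put $R_a=V_{a1}\cup V_{a2}$.

\begin{claim}\label{cl:separate}
There are no two disjoint paths of color $1$ in $U$ from $R_1$ to $R_2$.
\end{claim}

\begin{proof}
Let $J_a$ be the graph of edges of color 1 between $V_{a1}$ and $V_{a2}$. One of the sets $R_a$ is disjoint from $D_1$. By parts (b) and (c) of Lemma \ref{lem:structure}, applied to the groups before merging, it spans at most $|R_a|m_1/2+o(N^2)$ edges of color 1. Since $e(J_a)=h^2+o(N^2)$, we get $h-o(N)\le m_1\le2h+1$.

Any two disjoint paths of color 1 from $R_1$ to $R_2$ with $o(N)$ vertices can be closed into a cycle by a path in $J_1$ and a path in $J_2$. Choosing these greedily, we can give the cycle any length of the appropriate parity between $h/2$ and $3h$. Since $C_{m_1}$ is forbidden, every cycle formed in this way is even.

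Suppose that $P_1,P_2$ are paths as in the claim. We may assume that their interiors avoid $R_1\cup R_2$, so that they have $o(N)$ vertices. Then $J=J_1\cup J_2\cup P_1\cup P_2$ is connected and bipartite. Let $K$ be the set of vertices of $R_1\cup R_2$ on neither path. We show that the bipartition of $J$ extends to $U$ so that every edge of color 1 with an end in $K$ joins different classes.

If it does not, there is a path $P$ of color 1 of one of two forms. Either $P=xy$, where $x\in K$ and $y\in V(J)$ lie in the same class, or $P=xzy$, where $z\notin V(J)$ and $x,y\in K$ lie in different classes. By symmetry assume that $x\in R_1$ and $y\notin V(P_2)$. The graph $J-V(P_2)-x$ is connected with diameter $o(N)$. Extend $P$ from $y$ by a shortest path to $R_2$ in this graph, and close up the result with $P_2$ as above. The cycle obtained consists of $P$ and an $x$--$y$ path in $J$, so it is odd, a contradiction.

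So the bipartition extends. Its larger class has more than $2h$ vertices, and inside that class the vertices of $K$ are incident only with blue edges and edges of color 2. Since $s=0$, this contradicts Claim \ref{cl:two}.
\end{proof}

By Claim \ref{cl:separate} and Menger's theorem, deleting at most one vertex of $U$ separates $R_1$ from $R_2$ in color 1. In the same way, deleting at most one more separates the two columns in color 2. At least $4h-1\ge4n-5$ vertices remain. They can be partitioned into four sets $U_{ab}$, each containing what remains of $V_{ab}$, so that no edge of color 1 changes the first index and no edge of color 2 changes the second. One of these sets, say $U_{11}$, has at least $n-1$ vertices. By (E), all edges between $U_{11}$ and $U_{22}\cap V_{22}$ are blue, and the latter set has at least $\sigma$ vertices. This gives a blue $T$ and completes the proof of Theorem \ref{thm:main}. \qed

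\section{Proof of Theorem \ref{thm:diag}}

Theorem \ref{thm:main} covers all odd $m\ge\max\{m_0(k),2^k+1\}$. It therefore suffices to fix $m$, put $r=r_k(m)$, and treat large $n$. The asserted value is then $N=r(n-1)+1$.

For the lower bound we use the usual blow-up (see \cite{abs}). Color $K_r$ with no monochromatic odd cycle of length at most $m$, and replace each vertex by a blue $K_{n-1}$. A $C_m$ of color $i$ would project to a closed walk of length $m$ in that color, which contains an odd cycle of length at most $m$.

For the upper bound, consider a coloring of $K_N$ with no blue $T$ and no $C_m$ in another color. The Erd\H{o}s--S\'os theorem \cite{rs,wood} states that a graph with no copy of $T$ has average degree at most $n-2$. So the number of non-blue edges is at least
$$\frac{N(N-n+1)}2>\left(1-\frac1r\right)\frac{N^2}2.$$
By a theorem of Simonovits \cite{simonovits}, for fixed $t$ and large $N$, a graph with this many edges contains the complete $r$-partite graph with classes of size $t$, together with an edge $xy$ in the first class. Take $t$ large in terms of $k$ and $m$. By repeated use of the bipartite Ramsey theorem, the classes have subsets $V_1,\dots,V_r$ of size $m$, avoiding $x$ and $y$, such that the color is constant between any two of them, and from each of $x,y$ to each of $V_2,\dots,V_r$.

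The coloring of $K_r$ defined by $V_1,\dots,V_r$ has no monochromatic odd cycle of length at most $m$, since going back and forth along one of its edges would give a $C_m$. Each of its vertices is incident with every color. Otherwise we could duplicate that vertex and join the two copies in a missing color, contradicting the maximality of $r$.

The coloring of $K_{r+1}$ defined by $x,y,V_2,\dots,V_r$ has a monochromatic odd cycle of length at most $m$. This cycle passes through some $V_j$, and $V_j$ is joined in the same color to some $V_{j'}$. Going back and forth between $V_j$ and $V_{j'}$ lengthens the cycle to a $C_m$. This contradiction proves Theorem \ref{thm:diag}. \qed

\section{Conclusions and Future Work}

Our argument uses regularity and compactness, and it gives no explicit value of $m_0(k)$. Finding the least valid value is the main remaining problem. Theorem \ref{thm:hzc} says that it is 3 for $k=1$, and we ask whether it is 5 for $k=2$. Our theorems also leave open the case of unequal lengths in which some cycles are short, such as a tree versus a triangle and a long odd cycle.

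\begin{thebibliography}{99}

\bibitem{abs} P. Allen, G. Brightwell and J. Skokan, Ramsey-goodness---and otherwise, \emph{Combinatorica} 33 (2013), 125--160.

\bibitem{blssw} F. S. Benevides, T. \L uczak, A. Scott, J. Skokan and M. White, Monochromatic cycles in 2-coloured graphs, \emph{Combin. Probab. Comput.} 21 (2012), 57--87.

\bibitem{bs} F. S. Benevides and J. Skokan, The 3-colored Ramsey number of even cycles, \emph{J. Combin. Theory Ser. B} 99 (2009), 690--708.

\bibitem{bondy} J. A. Bondy, Pancyclic graphs I, \emph{J. Combin. Theory Ser. B} 11 (1971), 80--84.

\bibitem{bc} J. A. Bondy and V. Chv\'atal, A method in graph theory, \emph{Discrete Math.} 15 (1976), 111--135.

\bibitem{brennan} M. Brennan, Ramsey numbers of trees versus odd cycles, \emph{Electron. J. Combin.} 23(3) (2016), P3.2.

\bibitem{burr} S. A. Burr, Ramsey numbers involving graphs with long suspended paths, \emph{J. London Math. Soc.} (2) 24 (1981), 405--413.

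\bibitem{befrs} S. A. Burr, P. Erd\H{o}s, R. J. Faudree, C. C. Rousseau and R. H. Schelp, Ramsey numbers for the pair sparse graph--path or cycle, \emph{Trans. Amer. Math. Soc.} 269 (1982), 501--512.

\bibitem{chvatal} V. Chv\'atal, Tree-complete graph Ramsey numbers, \emph{J. Graph Theory} 1 (1977), 93.

\bibitem{dj} A. N. Day and J. R. Johnson, Multicolour Ramsey numbers of odd cycles, \emph{J. Combin. Theory Ser. B} 124 (2017), 56--63.

\bibitem{fanlin} C. Fan and Q. Lin, Asymptotically optimal Ramsey goodness of sparse graphs versus odd cycles and paths, arXiv:2507.11835.

\bibitem{ferguson} D. G. Ferguson, The Ramsey number of mixed-parity cycles III, arXiv:1508.07176.

\bibitem{fl} A. Figaj and T. \L uczak, The Ramsey number for a triple of large cycles, arXiv:0709.0048.

\bibitem{hzc1} T. Huang, Y. Zhang and Y. Chen, A note on tree-cycle Ramsey numbers, arXiv:2607.17831.

\bibitem{hzc2} T. Huang, Y. Zhang and Y. Chen, All Ramsey numbers for trees versus odd cycles, arXiv:2612.19879.

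\bibitem{js} M. Jenssen and J. Skokan, Exact Ramsey numbers of odd cycles via nonlinear optimisation, \emph{Adv. Math.} 376 (2021), 107444.

\bibitem{linyou} Q. Lin and C. You, The Ramsey threshold for trees versus odd cycles, arXiv:2609.00944.

\bibitem{luczak} T. \L uczak, $R(C_n,C_n,C_n)\le(4+o(1))n$, \emph{J. Combin. Theory Ser. B} 75 (1999), 174--187.

\bibitem{lr} T. \L uczak and Z. Rahimi, On Schelp's problem for three odd long cycles, \emph{J. Combin. Theory Ser. B} 143 (2020), 1--15.

\bibitem{lss} T. \L uczak, M. Simonovits and J. Skokan, On the multi-colored Ramsey numbers of cycles, \emph{J. Graph Theory} 69 (2012), 169--175.

\bibitem{rs} O. Riordan and A. Scott, A short proof of the Erd\H{o}s--S\'os conjecture, arXiv:2609.15893.

\bibitem{simonovits} M. Simonovits, A method for solving extremal problems in graph theory, stability problems, in \emph{Theory of Graphs (Tihany, 1966)}, Academic Press, 1968, 279--319.

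\bibitem{szemeredi} E. Szemer\'edi, Regular partitions of graphs, in \emph{Probl\`emes combinatoires et th\'eorie des graphes (Orsay, 1976)}, CNRS, 1978, 399--401.

\bibitem{wood} D. R. Wood, The Erd\H{o}s--S\'os theorem, arXiv:2609.17877.

\end{thebibliography}

\end{document}
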